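\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{mapping}{Mapping Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\d{\partial}
\def\g{\gamma}
\def\s{\sigma}
\def\e{\epsilon}
\def\D{\Delta}
\def\fin{\hfill$\diamondsuit$}

\title[Amenable Localization by Counting Colors]{Amenable Localization for Shadows \& Traversing Flows by Counting Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Katz's amenable localization of the Poincar\'e duality. This theorem bounds the simplicial semi-norm of a homology class of a manifold $X$, or of its double $DX$, by the intersections of the class with the strata of a traversally generic flow or of a shadow. In the case of a flow, we color each point by the boundary component from which the flow brings it, and count the simplices whose vertices have distinct colors. The argument needs no stratified simplicial norm, no Localization Lemma, and no triangulation of $X$. It gives the constants $1$ for $X$ and $2$ for $DX$ in all dimensions, and shows that only the trajectories of type $(12\dots21)$ have to be counted.
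\end{abstract}

\maketitle

\section{Introduction}

This paper revisits \cite{Ka}, where Katz, building on \cite{Gr1} and \cite{AK}, proved Morse-type inequalities for traversally generic flows on manifolds with boundary. Our aim is a simpler proof of these inequalities.

The idea can be seen on a surface $X$. There a trajectory meets $\d X$ in one of three patterns: $(11)$, $(2)$, or $(121)$. Pass to the universal cover, follow the flow backwards from a point until it first meets the boundary, and color the point by the boundary component so reached. Three colors can come together only at the exit point of a trajectory of type $(121)$. Triangles with a repeated color do not contribute to the simplicial volume. So each trajectory of type $(121)$ accounts for one triangle in each half of the double $DX$, and the other trajectories account for nothing.

\smallskip

In general, let $X$ be a compact connected oriented $(n+1)$-manifold with nonempty boundary, and let $Z$ be either $X$ or $DX$. Homology has real coefficients, $\|\cdot\|_\D$ is the simplicial semi-norm, and $H_j^\D(Z)$ is the quotient of $H_j(Z)$ by the classes of semi-norm zero. The standing hypothesis is:
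\begin{itemize}
\item[(A)] \emph{the fundamental group of each component of $\d X$ has amenable image in $\pi_1(Z)$.}
\end{itemize}
A traversally generic field stratifies $Z$, and so does its $\mathsf{PL}$ analogue, a shadow. The Poincar\'e duality, followed by restriction to the strata of codimension at least $j$, defines an operator $\Lambda_j$ on $H_j(Z)$. Its target carries a quotient $\ell^1$-norm $|[\,\cdot\,]|$, recalled in Section 3. The main results of \cite{Ka} state that, under (A), for $0\le j\le n+1$ and $h\in H_j(Z)$,
\begin{gather}
\|h\|_\D\le\Theta\cdot|[\Lambda_j(h)]|,\label{norm}\\
\dim H_j^\D(Z)\le\operatorname{rk}\Lambda_j\le\#\{\text{strata of codimension $j$ in }Z\setminus\d Z\}.\label{rank}
\end{gather}
Here $\Theta$ depends only on $n$ and, for shadows, on the list of local models. These are Theorems 4.2 and 4.5 of \cite{Ka} for flows, and Theorems 3.1--3.3 for shadows.

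We prove all of them. For flows, Theorem \ref{flows} gives more: one may take $\Theta=1$ for $X$ and $\Theta=2$ for $DX$, and most strata may be ignored. Let $t_j$ be the number of connected components of the set of trajectories of type $(12^j1)$, that is, with $j$ simple tangencies and transversal ends. Then, each under the corresponding form of (A),
\[
\dim H_j^\D(X)\le t_j,\qquad \dim H_j^\D(DX)\le 2t_j+t_{j-1},\qquad \|[DX]\|_\D\le 2t_n.
\]
The last inequality is sharp for surfaces.

\smallskip

The proof in \cite{Ka}, which is applied to geodesic flows in \cite{Ka1}, rests on Gromov's Localization Lemma \cite{Gr1}. Detailed proofs of that lemma are given by Alpert and Katz \cite{AK} and by Alpert \cite{A}. They use a stratified semi-norm defined by four conditions on simplices, a metric partition that approximates the strata, and two cylinders of chains that join the coloring by strata to the coloring by the partition. We need none of these. We use a single coloring, which is allowed to be discontinuous, and the five lemma does the joining. For flows, the constant comes from one explicit simplex and one prism.

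Several ingredients are not new. Lemma \ref{averaging} is a form of the Amenable Reduction Lemma of \cite{Gr1,AK}. Formulations with rainbow simplices appear in \cite{A1} and in the work of Capovilla, Casali, and Moraschini \cite{CCM}, which also treats boundedly acyclic colorings. Our proof of it condenses the F\o lner averaging and antisymmetrization of \cite{AK} into one formula. It is the chain-level counterpart of computing bounded cohomology on a set with amenable stabilizers \cite[Chapter 4]{Fr}, and the replacement of points by measures goes back to the smoothing technique of \cite{Gr}. Completing a relative cycle by negligible simplices is the strategy of \cite{Gr1,AK,A}. In dimension three, the trajectories of type $(1221)$ were singled out in \cite{K} through gradient spines. What we add is the coloring by the flow, together with the shortened argument and the sharper estimates that it allows.

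Apart from textbook topology, we quote two results: the normal form of a traversally generic field \cite{K2} and Gromov's Mapping Theorem \cite{Gr}. Both are used in \cite{Ka} as well. From \cite{Ka} we take only definitions.

\smallskip

The paper is organized as follows. Section 2 recalls the local structure of the flows. Section 3 proves two general lemmas on colorings and applies them to shadows. Section 4 treats flows; it uses the two lemmas, but not the theorem on shadows.

\section{Basics of Traversally Generic Vector Fields}

Let $X$ be smooth and let $v$ be a traversally generic field on $X$. Each trajectory $\g$ is an arc with ends on $\d X$, or a point of $\d X$. It meets $\d X$ at finitely many points $a_0,\dots,a_q$, listed in the order of the flow. Their multiplicities form the \emph{type} $\omega=(\omega_0,\dots,\omega_q)$ of $\g$. Either $q=0$ and $\omega_0$ is even, or $\omega_0,\omega_q$ are odd and the other entries are even. The \emph{reduced multiplicity} of $\g$ is $m'(\g)=\sum_i(\omega_i-1)\le n$.

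We use the following normal form \cite[Lemma 3.4]{K2}, which may be taken as the definition of traversal genericity. After an external collar is added to $X$, a neighborhood of $\g$ has coordinates $(u,x,y)\in\R\times\R^{m'(\g)}\times\R^{n-m'(\g)}$ in which $\g=[0,q]\times\{(0,0)\}$, the flow runs in the direction of $\d/\d u$, and $X$ is given by
\begin{equation}\label{model}
\wp(u,x)=\prod_{i=0}^q\Big[(u-i)^{\omega_i}+\sum_{l=0}^{\omega_i-2}x_{i,l}\,(u-i)^l\Big]\le0.
\end{equation}
The multiplicity of a boundary point is that of the corresponding root of $\wp(\cdot,x)$. We take $x$ small, so that the roots of the $i$-th factor are close to $i$. This factor contributes at most $\omega_i-1$ to the reduced multiplicity of a nearby trajectory, and it contributes that much only if it equals $(u-i)^{\omega_i}$. Hence nearby trajectories have $m'\le m'(\g)$, with equality exactly when $x=0$.

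Write $DX=X\cup\tau X$, where $\tau$ is the reflection in $\d X$. We call $X$ and $\tau X$ the \emph{halves} of $DX$. For a point $p$ of a trajectory $\g$, put
\[
c(p)=c(\tau p)=\begin{cases}m'(\g)&\text{if }p\notin\d X,\\ m'(\g)+1&\text{if }p\in\d X.\end{cases}
\]
By the previous paragraph, the set $\{c\ge j\}$ is closed, and $\{c=j\}$ is a submanifold of codimension $j$. It is given locally by $x=0$, or by $x=0$ and $u=i$. The components of the sets $\{c=j\}$ are the \emph{strata} of $v$; they are the connected strata counted in \cite{Ka}.

\begin{definition}
A stratum of codimension $j$ is \emph{terminal} if it is formed by the last open segments $(a_j,a_{j+1})$ of trajectories of type $(12^j1)$, or by their mirror images. It is an \emph{exit} stratum if it is formed by the last points $a_j$ of trajectories of type $(12^{j-1}1)$. \fin
\end{definition}

Thus, in codimension $j$, each half contains $t_j$ terminal strata and $\d X$ contains $t_{j-1}$ exit strata. Here $t_{-1}=t_{n+1}=0$.

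\begin{lemma}\label{count}
Let $p\in\g$, and let $a_s$ be the last of the points $a_0,\dots,a_q$ that lies at or before $p$. Then $s\le c(p)$, and equality holds only if $p$ belongs to a terminal or an exit stratum.
\end{lemma}

\begin{proof}
Each of $a_1,\dots,a_{q-1}$ contributes at least $1$ to $m'(\g)$. So $q-1\le m'(\g)$, with equality only for the type $(12^{q-1}1)$. If $p\notin\d X$, then $s\le q-1\le m'(\g)=c(p)$. If $p\in\d X$, then $s\le q\le m'(\g)+1=c(p)$. The equality cases are as stated.
\end{proof}

\section{Colorings, Shadows, and the Localized Poincar\'e Duality}

Let $Y=Z\setminus\d Z$, so that $Y$ is the interior of $X$ or the whole of $DX$. We identify $H_j(Y)$ with $H_j(Z)$. Consider a filtration
\[
Y=A_0\supset A_1\supset\dots\supset A_{n+2}=\emptyset
\]
by closed sets such that each $A_j\setminus A_{j+1}$ is a submanifold of codimension $j$. Its components are the strata of codimension $j$. For a flow, $A_j=Y\cap\{c\ge j\}$.

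Put $d=n+1-j$, and let $H_c^\ast$ be the Alexander--Spanier cohomology with compact supports. The localized duality operator is
\[
\Lambda_j:\ H_j(Y)\approx H_c^d(Y)\longrightarrow H_c^d(A_j).
\]
The space $H_c^d(A_j\setminus A_{j+1})$ is spanned by the orientation classes $\s^\ast$ of the strata $\s$ of codimension $j$ (a nonorientable stratum would contribute zero). Since $\dim A_{j+1}<d$, this space maps onto $H_c^d(A_j)$. The norm $|[\,\cdot\,]|$ is the quotient of the $\ell^1$-norm defined by the generators $\s^\ast$. In the notation of \cite{Ka}, $j=k+1$, the normed target is $\mathsf C_\mho^{n-k}/\mathsf B_\mho^{n-k}$, and $\Lambda_j$ is $\mathcal L^\mho_{k+1}$ for $Z=DX$ and $\mathcal M^\mho_{k+1}$ for $Z=X$.

For closed sets $A'\subset A\subset Y$, the duality theorem gives natural isomorphisms
\[
H_c^d(A\setminus A')\approx H_j(Y\setminus A',Y\setminus A);
\]
see \cite[Chapter 6]{Sp}. They take $\Lambda_j(h)$ to the image of $h$ in $H_j(Y,Y\setminus A_j)$. They take $\s^\ast$ to the class of any \emph{normal disk} $D_\s$, that is, a suitably oriented small $j$-disk that crosses $\s$ transversally at one point and otherwise misses $A_j$.

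\begin{definition}
An \emph{expansion} of $h\in H_j(Y)$ is a family of real numbers $\{r_\s\}$, indexed by the strata of codimension $j$, such that $h=\sum_\s r_\s[D_\s]$ in $H_j(Y,Y\setminus A_j)$. \fin
\end{definition}

So every class has an expansion, and $|[\Lambda_j(h)]|$ is the infimum of $\sum_\s|r_\s|$ over the expansions of $h$. Note that \eqref{norm} implies \eqref{rank}: by \eqref{norm} the semi-norm vanishes on $\ker\Lambda_j$, and the target of $\Lambda_j$ is spanned by the classes $\s^\ast$. It remains to bound $\|h\|_\D$ in terms of an expansion.

\smallskip

Let $G=\pi_1(Z)$, and let $\tilde Z$ be the universal cover.

\begin{definition}
An \emph{amenable coloring} is a $G$-equivariant function $\lambda:\tilde Z\to S$, where $S$ is a $G$-set with amenable stabilizers. No continuity is required. A singular simplex in $Z$ is \emph{rainbow} if the vertices of one, and hence of every, lift have pairwise distinct colors. For a chain $z$, let $\rho(z)$ be the sum of the absolute values of the coefficients of its rainbow simplices. \fin
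\end{definition}

Let $E_k=\R[G^{k+1}]=\R[G]^{\otimes(k+1)}$ be the homogeneous bar resolution, with its $\ell^1$-norm. Its coinvariants compute $H_\ast(G)$ and give it a semi-norm. Since $C_\ast(\tilde Z)$ is free over $\R[G]$ and $E_\ast$ is a resolution, all equivariant augmentation-preserving chain maps $C_\ast(\tilde Z)\to E_\ast$ induce the same canonical map $H_\ast(Z)\to H_\ast(G)$.

\begin{mapping}[{\cite[\S\S1.1, 3.1]{Gr}; see also \cite[Chapters 5, 6]{Fr}}]
The canonical map $H_\ast(Z)\to H_\ast(G)$ preserves the semi-norms.
\end{mapping}

\begin{lemma}\label{averaging}
For every amenable coloring and every cycle $z$ in $Z$, we have $\|[z]\|_\D\le\rho(z)$.
\end{lemma}

\begin{proof}
Suppose that a finitely supported probability measure $\mu(p)\in\R[G]$ is assigned equivariantly to each $p\in\tilde Z$. Send a singular simplex with vertices $p_0,\dots,p_k$ to
\[
\mu(p_0)\wedge\dots\wedge\mu(p_k)=\frac1{(k+1)!}\sum_\pi\operatorname{sgn}(\pi)\,\mu(p_{\pi(0)})\otimes\dots\otimes\mu(p_{\pi(k)})\in E_k.
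\]
Because the measures have mass one, this defines an equivariant augmentation-preserving chain map $\Phi$. By the Mapping Theorem, $\|[z]\|_\D\le\|\Phi(z)\|_1$. Each wedge has norm at most $1$. For $a\ne b$, it is unchanged when $\mu(p_a)$ is replaced by $\mu(p_a)-\mu(p_b)$, so also
\begin{equation}\label{wedge}
\|\mu(p_0)\wedge\dots\wedge\mu(p_k)\|_1\le\|\mu(p_a)-\mu(p_b)\|_1.
\end{equation}

We now choose $\mu$. Pick a representative $s$ of each orbit in $S$. In each orbit in $\tilde Z$, pick a point $p$ whose color is one of these representatives $s$. Put $\mu(gp)=g\nu_s$, where $\nu_s$ is a finitely supported probability measure on the stabilizer $G_s$, to be specified. This is well defined, since $G$ acts freely on $\tilde Z$. If $p,p'$ are picked points and $gp,g'p'$ have the same color, then $p$ and $p'$ have the same color $s$, the element $g^{-1}g'$ lies in $G_s$, and
\[
\|\mu(gp)-\mu(g'p')\|_1=\|\nu_s-g^{-1}g'\nu_s\|_1.
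\]
For each non-rainbow simplex of $z$, fix a lift and two of its vertices of equal color. This produces finitely many elements $g^{-1}g'$. Given $\e>0$, let each $\nu_s$ be uniform on a F\o lner set of $G_s$ for which all the corresponding differences are less than $\e$. Then \eqref{wedge} gives $\|\Phi(z)\|_1\le\rho(z)+\e\|z\|_1$. Let $\e\to0$.
\end{proof}

\begin{lemma}\label{splice}
Fix an amenable coloring. Let $P_\ast\subset C_\ast(Y\setminus A_j)$ be a subcomplex whose inclusion induces an isomorphism in homology, and suppose that $\rho$ vanishes on $P_j$. Let the normal disks be represented by chains $D_\s$ with $\d D_\s\in P_\ast$. Then every expansion $\{r_\s\}$ of $h$ satisfies
\[
\|h\|_\D\le\sum_\s|r_\s|\,\rho(D_\s).
\]
\end{lemma}

\begin{proof}
By the five lemma, $H_j(C_\ast(Y)/P_\ast)\approx H_j(Y,Y\setminus A_j)$. Hence $h$ is represented by a cycle $\sum_\s r_\s D_\s+w$ with $w\in P_j$. Apply Lemma \ref{averaging} to this cycle.
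\end{proof}

Our first application is to shadows. Let $X$ be a $\mathsf{PL}$-manifold. A \emph{shadow} \cite[Definition 3.1]{Ka} is a $\mathsf{PL}$-surjection $F:X\to K$ onto a compact $n$-complex that is partitioned into manifolds $K(\omega)$. We need only the following parts of the definition.
\begin{itemize}
\item Each fiber is an arc with ends on $\d X$, or a point of $\d X$. Over each $K(\omega)$, the map $F$ is a trivial bundle and $F|_{\d X}$ is a trivial finite covering.
\item The strata of $X$ are the components of the sets $F^{-1}(K(\omega))\cap\d X$ and $F^{-1}(K(\omega))\setminus\d X$; their mirror images are added in $DX$. The strata of codimension at least $j$ form a subpolyhedron, whose intersection with $Y$ is the set $A_j$.
\item Over a neighborhood of each point of $K$, the map $F$ is $\mathsf{PL}$-isomorphic, preserving the strata, to a member of a fixed finite list of models.
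\end{itemize}

\begin{theorem}[\bf Amenable localization for shadows]\label{shadows}
There is a constant $\Theta$, depending only on $n$ and the list of models, such that \eqref{norm} and \eqref{rank} hold for every $X$ and $Z$ satisfying \textup{(A)} and every shadow of $X$.
\end{theorem}

\begin{proof}
Color each point of $\tilde Z$ by the lifted stratum that contains it. The stabilizer of a color is conjugate to the image in $G$ of the fundamental group of a stratum. Every stratum either lies in $\d X$ or can be slid into $\d X$ along the fibers of $F$. So, by (A), the coloring is amenable.

Triangulate $Z$ so that every stratum is a union of open simplices. In the barycentric subdivision, let $C$ be the full subcomplex spanned by the vertices in $Y\setminus A_j$. It is a deformation retract of $Y\setminus A_j$. Let $P_\ast$ be its simplicial chain complex, viewed inside the singular one by ordering the barycenters by dimension.

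The $j+1$ vertices of a $j$-simplex of $C$ lie in strata of codimensions $0,\dots,j-1$, so two of these codimensions agree. The two vertices are barycenters of a simplex and of one of its faces. The edge between them therefore stays in a single set $A_i\setminus A_{i+1}$, and hence in a single stratum. Thus $\rho$ vanishes on $P_j$.

For each stratum $\s\subset Y$ of codimension $j$, let $D_\s$ be the dual cell of a top-dimensional simplex of $\s$. It is a normal disk with boundary in $C$. By Lemma \ref{splice}, inequality \eqref{norm} holds as soon as each $D_\s$ has at most $\Theta$ simplices of dimension $j$.

To make this bound universal, we choose the triangulation as follows. For each stratum of each model, or doubled model, fix once and for all a conical neighborhood $B$ of a point of the stratum. Triangulate $B$ compatibly with the strata, so finely that the star of some top-dimensional simplex $\kappa$ of that stratum misses $\d B$. Each $\s$ has a point with a copy $B_\s$ of some $B$ as a neighborhood. After conical shrinking, these copies are disjoint. Triangulate the closure of their complement compatibly with the strata, subdividing each $\d B_\s$ as necessary. Extend the subdivision over $B_\s$ by starring, in order of increasing dimension, the simplices that meet $\d B_\s$ without lying in it. The star of $\kappa$ is untouched, so we may take $D_\s$ to be one of the finitely many dual cells fixed in advance.
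\end{proof}

\section{Coloring by a Traversing Flow and Bounds on its Complexity}

We return to a traversally generic field $v$ on a smooth $X$. When $Z=DX$, we equip $\tau X$ with the mirror image of the flow.

For $p\in Z$, let $e(p)$ be the last boundary point on the trajectory of $p$ that lies at or before $p$. In particular, $e(p)=p$ on $\d X$. Given a lift $\tilde p\in\tilde Z$, lift the segment from $p$ back to $e(p)$, starting at $\tilde p$. Let $\lambda(\tilde p)$ be the component of the preimage of $\d X$ in which the lifted segment ends. The stabilizers of these components are conjugate to the groups in (A). So, under (A), $\lambda$ is an amenable coloring.

The coloring is easy to read in the chart \eqref{model}. Since $\g$ is an arc or a point, some neighborhood of it in $X$ lifts to $\tilde Z$. Inside this neighborhood, choose disjoint connected neighborhoods of $a_0,\dots,a_q$ in $\d X$. If the chart is narrow enough, they contain all its boundary points. We say that a point $p\in X$ of the chart has \emph{index} $i$ if $e(p)$ lies in the chosen neighborhood of $a_i$. In the lifted chart, points of equal index have equal colors.

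If $p$ and $s$ are as in Lemma \ref{count}, then all points of $X$ near $p$ have indices in $\{0,\dots,s\}$. The same holds in the mirror half. Lemma \ref{count} therefore gives:
\begin{itemize}
\item[$(\ast)$] \emph{near a lift of $p$, at most $c(p)+1$ colors occur over each half, and at most $c(p)$ occur unless $p$ belongs to a terminal or an exit stratum.}
\end{itemize}

\begin{theorem}[\bf Amenable localization for traversing flows]\label{flows}
Let $v$ be a traversally generic field on a smooth compact connected oriented $(n+1)$-manifold $X$ with boundary. Let $Z=X$ or $Z=DX$ satisfy \textup{(A)}, and let $0\le j\le n+1$. Then every expansion $\{r_\s\}$ of a class $h\in H_j(Z)$ satisfies
\begin{equation}\label{sharp}
\|h\|_\D\le\sum_{\s\ \mathrm{terminal}}|r_\s|+2\sum_{\s\ \mathrm{exit}}|r_\s|,
\end{equation}
where the second sum is absent for $Z=X$. In particular, \eqref{norm} holds with $\Theta=1$ for $X$ and $\Theta=2$ for $DX$, and \eqref{rank} holds for both.
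\end{theorem}

\begin{proof}
Let $Q_\ast$ be spanned by the singular simplices of $Y\setminus A_j$ that lie in one half. The inclusion $Q_\ast\subset C_\ast(Y\setminus A_j)$ is an equality for $Z=X$. For $Z=DX$ it is a homology isomorphism, because the two halves of $Y\setminus A_j$ meet along their common collared boundary.

Call a simplex of $Q_\ast$ \emph{thin} if at most $j$ colors occur on the whole of its lift. The thin simplices span a subcomplex $P_\ast$, and $\rho$ vanishes on $P_j$. Barycentric subdivision and its standard chain homotopy to the identity preserve both $Q_\ast$ and $P_\ast$. Outside $A_j$ we have $c+1\le j$, so by $(\ast)$ every chain of $Q_\ast$ lands in $P_\ast$ after enough subdivisions. Hence $Q_\ast/P_\ast$ is acyclic, and Lemma \ref{splice} applies to $P_\ast$.

It remains to find normal disks with thin boundaries and with $\rho(D_\s)$ at most $1$ for terminal strata, $2$ for exit strata, and $0$ for all others.

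\smallskip
\emph{The other strata.} By $(\ast)$, at most $j$ colors occur over each half near a lifted point of $\s$. Take a small normal disk, symmetric under $\tau$ if $\s\subset\d X$, and triangulate it so that each simplex lies in one half. Its boundary is thin, and $\rho(D_\s)=0$.

\smallskip
In the two remaining cases, the trajectory has type $(12^k1)$, with $k=j$ or $k=j-1$. Formula \eqref{model} becomes
\[
\wp=u\,(u-k-1)\prod_{i=1}^k\big((u-i)^2+x_i\big).
\]
We work in the slice $y=0$. A trajectory passes $u=i$ without meeting $\d X$ exactly when $x_i>0$. So for $k+\frac12\le u<k+1$, the index of $(u,x)$ is the largest $i$ with $x_i\le0$, or $0$ if there is no such $i$. On the boundary $u=k+1$, the index is $k+1$. For a small $\e>0$, consider the $k$-simplex
\[
T=\{x\in\R^k:\ x_1\le\e,\ \dots,\ x_k\le\e,\ \ x_1+\dots+x_k\ge-\e\},
\]
which contains the origin in its interior. Its facets are $T_i=\{x_i=\e\}$ for $1\le i\le k$, and $T_0=\{\sum_i x_i=-\e\}$. (For $k=0$ it is a point and has no facets.) In the range $k+\frac12\le u\le k+1$, \emph{the index $i$ does not occur over $T_i$}. For $i\ge1$ this is because $x_i>0$ there, and for $i=0$ because some coordinate is negative.

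\smallskip
\emph{Terminal strata, $k=j$.} Let $D_\s$ be the single simplex $\{j+\frac12\}\times T$, or its mirror image if $\s\subset\tau X$. It meets $A_j$ only at $x=0$, where it is transversal to $\s$. Each facet omits one of the indices $0,\dots,j$, and so is thin. Clearly $\rho(D_\s)\le1$.

\smallskip
\emph{Exit strata, $k=j-1$.} Consider the prism $\Pi=[j-\frac12,j]\times T$. It meets $A_j$ only at the point $(j,0)$ of its base $\{j\}\times T\subset\d X$. The opposite face omits the index $j$, and the side over $T_i$ omits the index $i$. So every face other than the base carries at most $j$ colors and misses $A_j$.

Divide $\Pi$ in the standard way into the simplices $[b_0,\dots,b_i,b'_i,\dots,b'_{j-1}]$, $0\le i\le j-1$, where $b'_0,\dots,b'_{j-1}$ are the vertices of the base. All but one of these simplices have two vertices in the base, and those have the same color. Thus $\rho(\Pi)\le1$. In the chain $D_\s=\Pi-\tau\Pi$ the two bases cancel. It is a normal disk with thin boundary, and $\rho(D_\s)\le2$.
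\end{proof}

\begin{corollary}\label{cor}
If \textup{(A)} holds for $Z=X$, then $\dim H_j^\D(X)\le t_j$. If \textup{(A)} holds for $Z=DX$, then $\dim H_j^\D(DX)\le2t_j+t_{j-1}$ and $\|[DX]\|_\D\le2t_n$.
\end{corollary}

\begin{proof}
Divide $H_j(Y,Y\setminus A_j)$ by the normal disks of the strata that are neither terminal nor exit. The quotient has dimension at most $t_j$ for $Z=X$, and at most $2t_j+t_{j-1}$ for $Z=DX$. By \eqref{sharp}, the semi-norm vanishes on the kernel of the map from $H_j(Z)$ to this quotient. This proves the bounds on dimensions.

For $j=n+1$ the strata are points. None of them is terminal, and $t_n$ of them are exit strata. The class $[DX]$ has an expansion with all $r_\s=\pm1$, so \eqref{sharp} gives the last claim.
\end{proof}

In particular, the obstructions to global $k$-convexity found in \cite{Ka} obstruct a weaker property as well. If $H_j^\D(X)\ne0$ and (A) holds for $X$, then every traversally generic field has a trajectory of the specific type $(12^j1)$.

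\begin{example}
Remove $m\ge1$ small round disks from a round planar annulus, so that no radial ray is tangent to two of them, and let $v$ be the radial field. Then $t_1=2m$. The double has Euler characteristic $-2m$, so $\|[DX]\|_\D=4m=2t_1$. Thus the factor $2$ in \eqref{sharp} cannot be lowered for surfaces. Together with Corollary \ref{cor}, this confirms the optimal constant $1/2$ suggested in \cite[Example 4.2]{Ka}, where these flows are considered. \fin
\end{example}

\begin{remark}
Some form of the Mapping Theorem must enter any proof of \eqref{norm}. For the product flow on $N\times[0,1]$, with $N$ closed and simply connected, \eqref{norm} says that the semi-norm vanishes on $H_j(N)$ for $j\ge1$. This is the Mapping Theorem for $N$. \fin
\end{remark}

\end{document}
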